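# Trace formulas for stochastic evolution operators: Exact Selberg product and uniform weak noise expansion

Claude

*Autonomous unpublished manuscript*

**keywords:** noise, cycle expansions, spectral determinant, zeta functions, total positivity, Dyson Brownian motion.

**Abstract.** Cycle expansions for maps with additive noise have been derived as saddlepoint expansions, at fixed cycle length and fixed eigenvalue index. We prove that for any piecewise monotone one-dimensional map with Gaussian noise of any strength $\sigma$, the spectral determinant is exactly a Selberg product over prime symbolic cycles, with real and simple local eigenvalues. For hyperbolic repellers we expand the $k$-th local eigenvalue to all orders in $\sigma$, with a remainder bound that is uniform over all cycles and all $k$ up to order $\sigma^{-2}$. The coefficients are polynomials in $k+1$ of definite parity. The $\sigma^4$ term is found in closed form for every cycle and checked on a solvable example.

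## 1 Introduction

Noise limits how finely the state space of a chaotic system can be resolved. Periodic orbit theory, on the other hand, is built from cycles of arbitrary length, which crowd together exponentially. It is therefore not evident what a cycle expansion means at a fixed nonzero noise level.

Cvitanović, Dettmann, Mainieri and Vattay [1] evaluated the traces of the noisy evolution operator by Feynman diagrams. They found that to order $\sigma^2$ the repeats of prime cycles can be resummed:

$$
\det(1-z\mathcal L_\sigma)\simeq\prod_{p}\prod_{k\ge0}\Big(1-\frac{z^{n_p}}{|\Lambda_p|\Lambda_p^k}\,e^{\sigma^2(k+1)^2w_{p,2}/2}\Big). \tag{1}
$$

Here $n_p$ and $\Lambda_p$ are the length and stability of the prime cycle $p$. This is an identity of formal series. Its derivation assumes that the noise does not blur neighbouring periodic points, and the authors point out a crossover at $k\sim1/\sigma$. If some $w_{p,2}$ is positive, the product as written diverges.

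Their sequel [2] resummed repeats through order $\sigma^3$ by smooth conjugation. In ref. [3] the saddlepoint determinant was written as a product of determinants of local matrices and evaluated to order $\sigma^8$. Later work reached much higher orders and studied the divergence of the series [4,5]. Dettmann [6] asked how much of the theory survives strong noise, and computed traces numerically without using cycles. Lippolis and Cvitanović [7] proposed discarding the cycles that the noise cannot resolve. The rigorous results known to us, such as refs. [8–10], concern a fixed finite number of eigenvalues as $\sigma\to0$.

We establish two results that go beyond this work.

(a) The product form is exact. For every piecewise monotone map and every $\sigma>0$,

$$
\det(1-z\mathcal L_\sigma)=\prod_{p\ \rm prime}\ \prod_{k\ge0}\big(1-z^{n_p}\lambda_{p,k}(\sigma)\big), \tag{2}
$$

with real local eigenvalues $\lambda_{p,k}$ of strictly decreasing modulus. No hyperbolicity is needed.

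(b) For the cycles of a hyperbolic repeller there are polynomials $P_{p,j}$ of degree at most $j+1$ such that, for every $N\ge1$,

$$
\Big|\ln|\lambda_{p,k}|-\sum_{j<N}\sigma^{2j}P_{p,j}(k+1)\Big|\le C_N\,n_p\,\sigma^{2N}(k+1)^{N+1}
\quad\text{if }\ \sigma^2(k+1)\le c_N. \tag{3}
$$

The constants do not depend on $p$, $k$ or $\sigma$. The terms $j=0,1$ are the weights in (1).

The tools are classical. Factorizing the determinant of a sum over primitive words goes back to Amitsur [11], and cycle expansions for matrix products were used by Mainieri [12]. Reality and simplicity of the spectrum come from the Gantmacher–Krein theory of totally positive kernels [13]. The estimates use the Harish-Chandra–Itzykson–Zuber integral [14] and Dyson's Brownian motion [15]. The step that makes (3) accessible is to treat the *product* of the first $m$ local eigenvalues as the leading eigenvalue of a positive $m$-particle operator. Positivity then controls eigenvalues far smaller than any power of $\sigma$.

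We prove (2) in sect. 3 and (3) in sect. 4. The coefficients are evaluated and tested in sect. 5.

## 2 Stochastic evolution operator

Let $X=I_1\cup\dots\cup I_q$ be a union of nondegenerate compact intervals with disjoint interiors. On each $I_s$ let $f$ be continuous and strictly monotone, with $\epsilon_s=+1$ if it increases and $\epsilon_s=-1$ if it decreases. We iterate $x_{n+1}=f(x_n)+\sigma\xi_n$ with independent standard Gaussian $\xi_n$, and remove trajectories that leave $X$, as in the numerical work of ref. [1]. Densities in $L^2(X)$ evolve by

$$
\mathcal L_\sigma\rho(y)=\int_X\delta_\sigma(y-f(x))\rho(x)\,dx,\qquad
\delta_\sigma(u)=\frac{e^{-u^2/2\tau}}{\sqrt{2\pi\tau}},\qquad \tau=\sigma^2 . \tag{4}
$$

Let $\nu$ be the leading eigenvalue, so that $-\ln\nu$ is the escape rate.

Restricting the integral to $I_s$ defines an operator $\mathcal L_s$, and $\mathcal L_\sigma=\sum_s\mathcal L_s$. To a word $p=s_0\dots s_{n-1}$ of length $n=n_p$ we attach

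$$
\mathcal L_p=\mathcal L_{s_{n-1}}\cdots\mathcal L_{s_0},\qquad \epsilon_p=\prod_a\epsilon_{s_a}. \tag{5}
$$

A *prime cycle* is a word that is not a repeat of a shorter one, taken up to rotation. It need not be the itinerary of a deterministic orbit.

The *local eigenvalues* $\lambda_{p,0},\lambda_{p,1},\dots$ are the nonzero eigenvalues of $\mathcal L_p$, listed by decreasing modulus with algebraic multiplicity. Once $p$ is fixed we write $I_a$ for $I_{s_a}$, with $a$ taken modulo $n$. The local eigenvalues are also those of $K_{n-1}\cdots K_0$, where $K_a:L^2(I_a)\to L^2(I_{a+1})$ has the kernel in (4).

We use the following standard facts [13,16,17].

- *Jentzsch's theorem.* A compact operator whose kernel is positive almost everywhere has a simple positive eigenvalue that strictly dominates all others in modulus. Its right and left eigenfunctions are positive.
- The eigenvalues of the exterior power $\wedge^mK$ of a compact operator are the products of $m$ eigenvalues of $K$ with distinct indices.
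- *Lidskii's theorem.* The trace of a trace class operator is the sum of its eigenvalues.
- *Weyl's inequality.* The singular values $\mathsf s_k$ satisfy $\sum|\lambda_k|^{1/2}\le\sum \mathsf s_k^{1/2}$.

## 3 Stochastic trace formula, exact factorization

In this section $\sigma$ is fixed. Constants may depend on $\sigma$ but not on the word.

### 3.1 Local eigenvalues

On the ordered sector $x_1<\dots<x_m$, the operator $\wedge^mK_a$ has the kernel $\det[\delta_\sigma(y_i-f(x_j))]$. Write $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The Harish-Chandra–Itzykson–Zuber formula [14] states that

$$
\det[\delta_\sigma(y_i-u_j)]=A_m\,\Delta(y)\Delta(u)\,H(y,u),\qquad
H(y,u)=\int_{U(m)}e^{-\|u-\Omega y\Omega^\dagger\|^2/2\tau}\,d\Omega. \tag{6}
$$

In the integral $u$ and $y$ are diagonal matrices, the norm is Hilbert–Schmidt, and $d\Omega$ is the Haar probability measure. The constant is $A_m=(2\pi)^{-m/2}\tau^{-m^2/2}/\prod_{j<m}j!$.

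Since $H>0$ and $f$ is monotone on $I_a$, the kernel of $\wedge^mK_a$ has the constant sign $\epsilon_{s_a}^{m(m-1)/2}$. With this sign removed, the operator sends $\Delta F$ to $\Delta\,T_aF$, where $F$ is symmetric and

$$
T_aF(y)=\frac{A_m}{m!}\int_{I_a^m}H(y,f(x))\,|\Delta(f(x))\Delta(x)|\,F(x)\,dx . \tag{7}
$$

By Jentzsch's theorem, $\epsilon_p^{m(m-1)/2}\wedge^m(K_{n-1}\cdots K_0)$ has a simple, strictly dominant eigenvalue $\Theta_m>0$. Hence

$$
\lambda_{p,0}\cdots\lambda_{p,m-1}=\epsilon_p^{m(m-1)/2}\Theta_m ,
$$

and replacing the last factor by $\lambda_{p,m}$ strictly lowers the modulus. With $\Theta_0=1$ this gives

$$
\lambda_{p,k}=\epsilon_p^{\,k}\,\frac{\Theta_{k+1}}{\Theta_k},\qquad \lambda_{p,0}>|\lambda_{p,1}|>|\lambda_{p,2}|>\dots>0 . \tag{8}
$$

Positivity also gives a comparison principle. Let $F_a$ be positive continuous symmetric functions on $I_a^m$, periodic in $a$. Then

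$$
\big|\ln T_aF_a-\ln F_{a+1}-\gamma_a\big|\le\eta\ \text{ for all }a
\quad\Longrightarrow\quad
\Big|\ln\Theta_m-\sum_a\gamma_a\Big|\le n\eta . \tag{9}
$$

To see this, iterate the inequalities once around the cycle, multiply by $\Delta$, and integrate against the positive left eigenfunction.

### 3.2 Repeats of prime cycles

The local eigenvalues are unchanged by rotation of the word, and $\lambda_{p^r,k}=\lambda_{p,k}^r$. To resum the repeats we need absolute convergence.

On $X\times X$ the kernel (4) lies between two constants $0<\kappa_-<\kappa_+$. For $n\ge2$ write $p=s_0\,v\,s_{n-1}$, and put $b_v=\int_X\mathcal L_v1\,dx$. Since $|\mathcal L_{s_0}\rho|\le\kappa_+\|\rho\|_1$, the operator $\mathcal L_v\mathcal L_{s_0}$ maps $L^2$ to $L^1$ with norm at most $Cb_v$. The last factor maps $L^1$ boundedly into the Sobolev space $H^3$. The embedding $H^3\subset L^2$ has singular values $O((k+1)^{-3})$, so Weyl's inequality gives

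$$
\sum_k|\lambda_{p,k}|^{1/2}\le C\,b_v^{1/2},\qquad\text{hence}\qquad \sum_k|\lambda_{p,k}|\le C\,b_v . \tag{10}
$$

The leading eigenfunction of $\mathcal L_\sigma$ is bounded below on $X$. Therefore

$$
\sum_{|v|=n-2}b_v=\int_X\mathcal L_\sigma^{n-2}1\,dx\le C\nu^n .
$$

It follows that for $|z|<1/\nu$ the series

$$
-\ln\det(1-z\mathcal L_\sigma)=\sum_n\frac{z^n}{n}\operatorname{tr}\mathcal L_\sigma^n=\sum_n\frac{z^n}{n}\sum_{|p|=n}\sum_k\lambda_{p,k} \tag{11}
$$

converges absolutely. Each word is one of the $n_p$ rotations of the $r$-th repeat of a unique prime cycle $p$. Summing over $r$ gives (2).

The terms with $k\ge1$ converge in a larger disc. For $\psi>0$, the ratio $K_a\phi/K_a\psi$ at any point is an average of $\phi/\psi$. The averaging measure is at least $\kappa_-/\kappa_+$ times the probability measure proportional to $\psi\,dx$. Each step thus shrinks the oscillation of $\phi/\psi$ by a factor $\vartheta^2=1-\kappa_-/\kappa_+$.

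Taking for $\psi$ and $\phi$ the first two eigenfunctions gives $|\lambda_{p,1}|\le\vartheta^{2n}\lambda_{p,0}$. Then by (10),

$$
\sum_{k\ge1}|\lambda_{p,k}|\le|\lambda_{p,1}|^{1/2}\sum_k|\lambda_{p,k}|^{1/2}\le C\vartheta^nb_v .
$$

So the factors with $k\ge1$ form a holomorphic function without zeros in $|z|<1/(\vartheta\nu)$. We have proved the following.

**Theorem 1.** *Let $f$ be piecewise monotone as in sect. 2, and let $\sigma>0$.*

1. *Every word has infinitely many local eigenvalues. They are real and simple, and satisfy (8).*
2. *The product (2) converges absolutely and equals the spectral determinant for $|z|<1/\nu$.*
3. *There is a $\vartheta<1$ such that the dynamical zeta function $1/\zeta(z)=\prod_{p\ \rm prime}(1-z^{n_p}\lambda_{p,0})$ extends holomorphically to $|z|<1/(\vartheta\nu)$. In that disc it has the same zeros as the spectral determinant.*

In particular, the leading zero of $1/\zeta$ gives the exact escape rate, and the cycle expansion of $1/\zeta$ converges exponentially there. This holds for intermittent maps too. Our $\vartheta$ tends to $1$ as $\sigma\to0$, so there is no conflict with the slow convergence seen in ref. [6].

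## 4 Weak noise perturbation expansion

Let $g_s$ be the inverse of $f$ on $I_s$. Call a transition $s\to s'$ *regular* if $I_{s'}$ lies in the interior of $f(I_s)$, and $g_s$ is $C^\infty$ with nonzero derivative near $I_{s'}$. We assume hyperbolicity:

**(H)** There is a $\theta<1$ such that every composition of $i$ inverse branches along regular transitions has derivative at most $C\theta^i$ in modulus.

A word is *regular* if all its cyclic transitions are. It then carries a unique periodic orbit $x_a\in I_a$, with $|\Lambda_p|\ge\theta^{-n}$ and $\operatorname{sign}\Lambda_p=\epsilon_p$. We write $g_a:I_{a+1}\to I_a$ for its inverse branches.

For the quartic map $f(x)=20(2^{-4}-(\tfrac12-x)^4)$ of ref. [1], take $X=[-0.1,1.1]$ and cut it at $\tfrac12$. Both branches have range $[-1.342,1.25]$, and $|g_s'|<\tfrac12$ on $X$. Thus (H) holds and every word is regular.

From now on $p$ is regular. Constants depend on $f$, on the intervals and on the order $N$, but never on $p$, $m$ or $\tau$.

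### 4.1 Reduction to free diffusion

Free diffusion of $m$ particles, conjugated by $\Delta$, is Dyson's Brownian motion. Its semigroup is

$$
\mathcal G_tF=\Delta^{-1}e^{\frac t2\sum\partial_i^2}(\Delta F),
$$

with generator $\tfrac12D$, where

$$
D=\sum_i\partial_i^2+\sum_{i\ne j}\frac{\partial_i-\partial_j}{x_i-x_j}.
$$

By (6), for symmetric $F$,

$$
\mathcal G_\tau F(y)=\frac{A_m}{m!}\int_{\mathbb R^m}H(y,u)\,\Delta(u)^2F(u)\,du , \tag{12}
$$

so $\mathcal G_t$ preserves positivity.

Substituting $u=f(x)$ brings (7) to the form (12), with a Jacobian factor $e^{\Phi_a}$. Write $\mu=\sum_i\delta_{u_i}$ and $g[\xi,\eta]=(g(\xi)-g(\eta))/(\xi-\eta)$. Then

$$
\Phi_a=\tfrac12\iint\ln|g_a[\xi,\eta]|\,d\mu\,d\mu+\tfrac12\int\ln|g_a'|\,d\mu . \tag{13}
$$

The substitution is singular at a critical value of $f$, and the two domains of integration differ. Neither matters while $\tau m$ is small.

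Fix $\delta>0$ so small that, for every regular transition, the closed $3\delta$-neighbourhood of $I_{a+1}$ lies in $f(I_a)$ and $g_a$ is smooth with $g_a'\neq0$ there. Let $\pi$ be a smooth map of $\mathbb R$ into this neighbourhood that is the identity within $2\delta$ of $I_{a+1}$ and has compactly supported derivative. Maps of the line act on $m$-tuples componentwise.

**Lemma.** *Let $U$ be smooth and symmetric on $I_a^m$, with $|\partial_iU|\le Mm$. Put $V=(\Phi_a+U\circ g_a)\circ\pi$. There are $c,C>0$, depending on $M$, such that for $\tau m\le c$ and $y\in I_{a+1}^m$,*

$$
\big|\ln T_ae^U(y)-\ln\mathcal G_\tau e^{V}(y)\big|\le Ce^{-\delta^2/4\tau}. \tag{14}
$$

The proof is in the appendix.

### 4.2 One step along the chain

A *functional of degree $d$* is an expression

$$
U=\sum_{l=1}^d\int\varphi_l\,d\mu^{\otimes l},
$$

whose symmetric kernels $\varphi_l$ do not depend on $m$ and are bounded together with each of their derivatives. Evaluated on $m$ particles it obeys $|U|\le Cm^d$ and $|\partial_iU|\le Cm^{d-1}$. The functional $\Phi_a$ has degree 2.

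Let $U^{(1)}(\xi)$ and $U^{(2)}(\xi,\eta)$ be the first two variations of $U$ with respect to $\mu$, and put $u=\partial_\xi U^{(1)}$. Then $\partial_iU=u(x_i)$ and $\partial_i^2U=u'(x_i)+\partial_\xi\partial_\eta U^{(2)}(x_i,x_i)$. The terms $u'(x_i)$ supply the missing diagonal of the double sum in $D$, so

$$
DU=\iint u[\xi,\eta]\,d\mu\,d\mu+\int\partial_\xi\partial_\eta U^{(2)}(\xi,\xi)\,d\mu(\xi),
\qquad
\nabla U_1\cdot\nabla U_2=\int u_1u_2\,d\mu . \tag{15}
$$

Divided differences of smooth functions are smooth. Hence $D$ raises the degree by at most one, and the gradient product of functionals of degrees $d_1,d_2$ has degree $d_1+d_2-1$. Both operations commute with restricting the kernels to a subinterval.

Let $V=\sum_{j<N}\tau^jV_j$, with $V_j$ a functional of degree $j+2$ on $\mathbb R$. The function $Y=\ln\mathcal G_te^V$ solves $\partial_tY=\frac12DY+\frac12|\nabla Y|^2$. Its formal solution $\sum t^l\tau^jE_{l,j}$ is given by $E_{0,j}=V_j$ and

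$$
(l+1)E_{l+1,j}=\tfrac12DE_{l,j}+\tfrac12\sum_{\substack{l_1+l_2=l\\ j_1+j_2=j}}\nabla E_{l_1,j_1}\cdot\nabla E_{l_2,j_2}. \tag{16}
$$

By induction, $E_{l,j}$ has degree $l+j+2$ and depends only on $V_0,\dots,V_j$.

Let $Y_N(t)$ be the sum of the terms with $l+j<N$. The residual

$$
r=\partial_tY_N-\tfrac12DY_N-\tfrac12|\nabla Y_N|^2
$$

is a finite sum of terms $t^l\tau^j$ with $l+j\ge N-1$, each multiplied by a functional of degree $l+j+3$. For $t\le\tau$ and $\tau m\le1$ we thus have $|r|\le C\tau^{N-1}m^{N+2}$ on all of $\mathbb R^m$. Moreover

$$
\frac d{dt}\,\mathcal G_{\tau-t}\,e^{Y_N(t)}=\mathcal G_{\tau-t}\big(r\,e^{Y_N(t)}\big).
$$

By positivity, the logarithmic derivative of $\mathcal G_{\tau-t}e^{Y_N(t)}$ is at most $\sup|r|$ in modulus. Integrating from $0$ to $\tau$ gives

$$
\Big|\ln\mathcal G_\tau e^V-\sum_{j<N}\tau^j(V_j+B_j)\Big|\le C\tau^Nm^{N+2},\qquad B_j=\sum_{l=1}^jE_{l,j-l}. \tag{17}
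$$

Here $B_0=0$, and $B_j$ has degree $j+2$ and depends only on $V_0,\dots,V_{j-1}$.

### 4.3 Closing the cycle

We now construct trial functions $F_a=\exp\sum_{j<N}\tau^jU_{a,j}$ for (9). Put $V_{a,0}=\Phi_a+U_{a,0}\circ g_a$, and $V_{a,j}=U_{a,j}\circ g_a$ for $j\ge1$. In view of (14) and (17), we must solve on $I_{a+1}$ the equations

$$
U_{a+1,j}+\gamma_{a,j}(m)=U_{a,j}\circ g_a+R_{a,j}. \tag{18}
$$

Here $R_{a,0}=\Phi_a$, and for $j\ge1$, $R_{a,j}$ is $B_j$ computed from $V_{a,0},\dots,V_{a,j-1}$.

Suppose the orders below $j$ are known. Let $\gamma_{a,j}(m)$ be the value of $R_{a,j}$ at $\mu=m\delta_{x_{a+1}}$. It is a polynomial in $m$ of degree at most $j+2$, with no constant term. Subtract from each kernel of $R_{a,j}$ its value at $(x_{a+1},\dots,x_{a+1})$, and call the result $\bar R_{a,j}$. Then (18) is solved, kernel by kernel, by

$$
U_{a+1,j}=\sum_{i\ge0}\bar R_{a-i,j}\circ G_i,\qquad G_i=g_{a-i+1}\circ\dots\circ g_a,\quad G_0=\mathrm{id}. \tag{19}
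$$

By (H), $|G_i'|\le C\theta^i$. Write $\ln|G_i'|$ as a sum over the factors. Induction on the order of differentiation then shows that the derivatives of $\ln|G_i'|$ are bounded uniformly in $i$, and that every derivative of $G_i$ is $O(\theta^i)$.

The map $G_i$ sends $x_{a+1}$ to $x_{a-i+1}$, where the kernels of $\bar R_{a-i,j}$ vanish. The $i$-th term of (19) is therefore $O(\theta^i)$ in every $C^r$ norm. So $U_{a,j}$ is a functional of degree $j+2$, periodic in $a$. Its bounds involve only the finitely many regular transitions, and do not depend on $p$.

For $\tau m\le1$ we have $|\partial_i\ln F_a|\le Cm$, so the Lemma applies. Put $Q_{p,j}=\sum_a\gamma_{a,j}$. Combining (14), (17), (18) and (9) gives

$$
\Big|\ln\Theta_m-\sum_{j<N}\tau^jQ_{p,j}(m)\Big|\le C\,n\,\tau^Nm^{N+2},\qquad\tau m\le c . \tag{20}
$$

From (13), $Q_{p,0}(m)=-\frac12m(m+1)\ln|\Lambda_p|$.

### 4.4 Individual eigenvalues

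Define $P_{p,j}(m)=Q_{p,j}(m)-Q_{p,j}(m-1)$ and $S(m)=\ln\Theta_m$. Subtracting two copies of (20) would give (3) with one power of $m$ too many. We recover that power from the ordering in (8), which implies, for integers $1\le h\le m$,

$$
\frac{S(m+h-1)-S(m-1)}{h}\le\ln|\lambda_{p,m-1}|\le\frac{S(m)-S(m-h)}{h}. \tag{21}
$$

Apply (20) at order $2N$, and put $\mathcal P=\sum_{j<2N}\tau^jP_{p,j}$. For $\tau m$ small, $|\mathcal P'|\le Cn$ on $[0,2m]$. Both bounds in (21) therefore differ from $\mathcal P(m)$ by at most

$$
Cn\Big(h-1+\frac{m^2(\tau m)^{2N}}{h}\Big).
$$

With $h=\lceil m(\tau m)^N\rceil$ this is at most $Cn\,m(\tau m)^N$. The terms $j\ge N$ of $\mathcal P(m)$ obey the same bound. This proves our second result.

**Theorem 2.** *Assume (H). For every regular word there are polynomials $P_{p,j}$ of degree at most $j+1$, with coefficients bounded by $C_jn_p$, such that (3) holds for every $N\ge1$. They satisfy $P_{p,0}(m)=-m\ln|\Lambda_p|$ and $P_{p^r,j}=rP_{p,j}$. The constants $c_N,C_N>0$ are the same for all regular words.*

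For a given cycle, the weights in (1) thus have relative error $O(\sigma^4(k+1)^3)$ as long as this quantity is small. They remain accurate through the crossover at $k\sim\sigma^{-1}$, up to $k\ll\sigma^{-4/3}$. Keeping $N$ terms extends the range to $k\ll\sigma^{-2N/(N+1)}$.

### 4.5 Traces and the spectral determinant

Define the truncated weights

$$
\lambda^{(N)}_{p,k}=\epsilon_p^k\exp\sum_{j<N}\sigma^{2j}P_{p,j}(k+1),
$$

and let $k_*=\lfloor1/\sigma\rfloor$ with $\sigma$ small.

For $k\le k_*$, both $|\lambda_{p,k}|$ and $|\lambda_{p,k}^{(N)}|$ are at most $|\Lambda_p|^{-k-1}e^{Cn\sigma^2(k+1)^2}$. When $1\le k\le k_*$ this is at most $|\Lambda_p|^{-1}\theta^{nk/2}$.

For the tail, each $\mathcal L_s:L^2\to H^3$ has norm $O(\sigma^{-4})$. Weyl's inequality gives $\sum_k|\lambda_{p,k}|^{1/2}\le(C\sigma^{-2})^n$, so

$$
\sum_{k\ge k_*}|\lambda_{p,k}|\le|\lambda_{p,k_*}|^{1/2}(C\sigma^{-2})^n\le e^{-cn/\sigma}.
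$$

Summing the errors (3) over $k<k_*$, and using $|\Lambda_p|\le C^n$, we obtain

$$
\Big|\operatorname{tr}\mathcal L_p-\sum_{k<k_*}\lambda^{(N)}_{p,k}\Big|\le C\,n\,\sigma^{2N}\,\frac{e^{Cn\sigma^2}}{|\Lambda_p|}. \tag{22}
$$

The trace $\operatorname{tr}\mathcal L_p$ is the path integral of ref. [1] restricted to $I_0\times\dots\times I_{n-1}$. Its action vanishes only on the cycle, so its Laplace expansion is the Feynman series $e^{W_c}$ of that paper. Thus (22) resums the repeats at every order. It remains effective for cycle lengths up to order $\sigma^{-2}$, whereas the noise blurs neighbouring periodic points already at lengths of order $\ln(1/\sigma)$.

Suppose now that all words are regular, and let $\nu_0=\limsup_n(\sum_{|p|=n}|\Lambda_p|^{-1})^{1/n}$ be the noiseless leading eigenvalue. Inserting (22) into (11) gives, uniformly on compact subsets of $|z|<1/\nu_0$,

$$
\det(1-z\mathcal L_\sigma)=\big(1+O(\sigma^{2N})\big)\prod_{p\ \rm prime}\ \prod_{k<k_*}\big(1-z^{n_p}\lambda^{(N)}_{p,k}\big). \tag{23}
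$$

For $N=2$ this is a convergent form of (1) with a proved error bound.

### 4.6 High eigenvalues

The behaviour changes once $k\gg\sigma^{-2}$. Take $F_a=1$ in (9), with $\tau\le1$ and $\tau m\ge1$. Three estimates then apply to (7):

- $e^{-Cm/\tau}\le H\le1$, and $m/\tau\le m^2$.
- $\ln(A_m/m!)=-\frac12m^2\ln(\tau m)+O(m^2)$.
- $\ln\int|\Delta(f(x))\Delta(x)|\,dx=O(m^2)$. The lower bound is Jensen's inequality on $g_a(I_{a+1})^m$, where $f$ is a diffeomorphism.

Hence $S(m)=-\frac n2m^2\ln(\tau m)+O(nm^2)$. For large $\tau m$, use (21) with $h=\lceil m/\sqrt{\ln\tau m}\,\rceil$ to get

$$
\ln|\lambda_{p,m-1}|=-n_p\,m\Big[\ln(\sigma^2m)+O\big(\sqrt{\ln(\sigma^2m)}\big)\Big]. \tag{24}
$$

The decay is now factorial, and its leading term is independent of $\Lambda_p$. So $\sigma^{-2}$ is the scale in $k$ at which the deterministic stability stops governing the local spectrum.

## 5 Evaluation of the coefficients

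### 5.1 Local matrices and parity

Let $\mathsf K_a\phi=e^{\tau\partial^2/2}(|g_a'|\,\phi\circ g_a)$ act on formal power series in $x-x_a$ and $\tau$. These are the local matrices of ref. [3].

As in ref. [2] we linearize the map; our $h_a$ is the inverse of the conjugacy used there. Let $h_a$ be the formal series with

$$
h_a(x_a)=0,\qquad h_a'(x_a)=1,\qquad h_{a+1}\circ f=f_a'\,h_a,\qquad f'_a=f'(x_a).
$$

At $\tau=0$, $\mathsf K_a$ sends $e_{a,m}=h_a'h_a^{m-1}$ to $|f_a'|^{-1}(f_a')^{1-m}e_{a+1,m}$, for $m\ge1$. The product around the cycle is then diagonal with distinct entries. Ordinary perturbation theory yields formal eigenvectors $\phi_m$ and eigenvalues $\ell_m(\tau)$. We claim that

$$
\sum_j\tau^jP_{p,j}(m)=\ln\big(\epsilon_p^{m-1}\ell_m(\tau)\big). \tag{25}
$$

Consider the product around the cycle of the formal $m$-particle operators $F\mapsto e^{\tau D/2}(e^{\Phi_a}F\circ g_a)$. It has two eigenvectors with nonzero constant term:

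- the Taylor series of $\exp\sum_j\tau^jU_{0,j}$, with eigenvalue $\exp\sum_j\tau^jQ_{p,j}(m)$, by (18);
- the series $\det[\phi_i(x_j)]/\Delta(x)$, with eigenvalue $\epsilon_p^{m(m-1)/2}\ell_1\cdots\ell_m$.

At $\tau=0$ this operator is triangular in the total degree $d$, with diagonal entries $e^{Q_{p,0}}\Lambda_p^{-d}$. The entry for $d=0$ is simple. An eigenvector with constant term one and its eigenvalue are therefore determined order by order in $\tau$. The two eigenvalues agree, which proves (25).

The polynomials have a symmetry, related to the familiar $m\to-m$ symmetry of Hermitian matrix integrals. Repeat the construction with the sign of the second term in (13) reversed, and mark the resulting objects by a tilde. This amounts to using $\tilde{\mathsf K}_a\phi=e^{\tau\partial^2/2}(\phi\circ g_a)$, which fixes constants and satisfies $\partial\tilde{\mathsf K}_a=\epsilon_{s_a}\mathsf K_a\partial$. The eigenvalues around the cycle are thus $1,\epsilon_p\ell_1,\epsilon_p\ell_2,\dots$. The argument just given yields

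$$
\tilde Q_{p,j}(m+1)=Q_{p,j}(m).
$$

On the other hand $\tilde\Phi_a(\mu)=\Phi_a(-\mu)$, and both operations in (15) change sign under $\mu\to-\mu$. Induction in (16) and (19) gives

$$
\tilde U_{a,j}(\mu)=(-1)^jU_{a,j}(-\mu),\qquad \tilde Q_{p,j}(m)=(-1)^jQ_{p,j}(-m).
$$

Hence $Q_{p,j}(m)=(-1)^jQ_{p,j}(-m-1)$. Since $Q_{p,j}(0)=0$, we conclude that

$$
P_{p,j}(-m)=(-1)^{j+1}P_{p,j}(m),\qquad P_{p,j}(0)=0 . \tag{26}
$$

All the local eigenvalues of a cycle are therefore described at order $\sigma^{2j}$ by $\lfloor j/2\rfloor+1$ numbers. For $j=1$, (26) forces the perfect square $(k+1)^2$ found in ref. [1].

### 5.2 Orders $\sigma^2$ and $\sigma^4$

Define $\beta_{a,i}$ by $(h_a')^2=\sum_{i\ge0}\beta_{a,i}h_a^i$, so that $\beta_{a,0}=1$ and $\beta_{a,2}=h_a'''(x_a)$. Since $h_a''=\frac12\,d(h_a')^2/dh_a$, we have

$$
\partial e_{a,m}=\sum_i\big(m-1+\tfrac i2\big)\beta_{a,i}\,h_a^{m+i-2}.
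$$

Differentiating once more gives

$$
\tfrac12\partial^2e_{a,m}=\sum_{l\ge-2}\mathsf A^a_{m+l,m}\,e_{a,m+l},\qquad
\mathsf A^a_{m+l,m}=\tfrac14(m+l)(2m+l)\,\beta_{a,2+l}. \tag{27}
$$

First-order perturbation theory yields

$$
P_{p,1}(m)=\tfrac12m^2\sum_ah_a'''(x_a). \tag{28}
$$

By (22), the sum in (28) is the coefficient $w_{p,2}$ of (1), in agreement with ref. [2].

For the next order, normalize the eigenvector at each site as $e_{a,m}+\tau\sum_{l\ne0}v_{a,l}e_{a,m+l}+\dots$. The deterministic step multiplies $v_{a,l}$ by $(f_a')^{-l}$, and the noise at the next site adds $\mathsf A^{a+1}_{m+l,m}$. Let $\bar v_{a,l}$ be the mean of the values before and after the noise acts at site $a$. Expanding the logarithm of the $e_{a,m}$ component gives

$$
P_{p,2}(m)=\sum_a\sum_{l\ne0}\mathsf A^a_{m,m+l}\,\bar v_{a,l}.
$$

Only $|l|\le2$ contributes. Write $\Lambda_{a,j}=(f^j)'(x_a)$, and let a prime on a sum mean that the term $j=0$ is halved. For $l>0$ the periodic solutions are

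$$
\bar v_{a,l}=\sum_{j\ge0}{}'\ \frac{\mathsf A^{a-j}_{m+l,m}}{\Lambda_{a-j,j}^{\,l}},\qquad
\bar v_{a,-l}=-\sum_{j\ge0}{}'\ \frac{\mathsf A^{a+j}_{m-l,m}}{\Lambda_{a,j}^{\,l}} .
$$

Insert (27) and use $(m+l)(2m+l)^2-(m-l)(2m-l)^2=2l(8m^2+l^2)$. The result, valid for every regular cycle and every local eigenvalue, is

$$
P_{p,2}(m)=\frac18\sum_{l=1}^2l\,m\,(8m^2+l^2)\sum_{a=0}^{n-1}\ \sum_{j\ge0}{}'\ \frac{\beta_{a,2+l}\,\beta_{a+j,2-l}}{\Lambda_{a,j}^{\,l}} . \tag{29}
$$

It is odd in $m$, as (26) requires. The sum over $j$ is geometric from one traversal of the cycle to the next.

### 5.3 Fixed point

For a fixed point, differentiating $h\circ f=\Lambda h$ three times gives

$$
h'''=\frac1{\Lambda(\Lambda+1)}\Big[\frac{3f''^2}{(\Lambda-1)^2}-\frac{f'''}{\Lambda-1}\Big],
$$

which is the value of $w_{p,2}$ in ref. [1]. At the fixed point $x=0$ of the quartic map, $(\Lambda,f'',f''')=(10,-60,240)$, so $w_{p,2}=32/33$. This is positive, so the cutoff in (23) is needed for that map.

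Formula (29) reduces to

$$
P_{p,2}(m)=\frac1{16}\sum_{l=1}^2l\,m(8m^2+l^2)\,\beta_{2+l}\,\beta_{2-l}\,\frac{\Lambda^l+1}{\Lambda^l-1}.
$$

As a test, take $f(x)=2x+x^2$ on a small interval around $0$. Here $h=\ln(1+x)$ and $h'^2=e^{-2h}$, so $(\beta_0,\dots,\beta_4)=(1,-2,2,-\frac43,\frac23)$. This gives

$$
P_1=m^2,\qquad P_2=\tfrac{46}9m^3+\tfrac{19}{18}m .
$$

The sums $\sum_{m\ge1}m^i2^{-m}$ equal $2,6,26,150$ for $i=1,2,3,4$. The local eigenvalues therefore predict

$$
\operatorname{tr}\mathcal L_\sigma=1+6\sigma^2+\Big(\frac{150}2+\frac{46\cdot26}9+\frac{19}9\Big)\sigma^4+\dots=1+6\sigma^2+210\,\sigma^4+\dots
$$

The trace can also be computed directly. With $y=x+x^2$ it is

$$
\int\delta_\sigma(y)(1+4y)^{-1/2}dy=1+6\sigma^2+70\cdot3\,\sigma^4+\dots,
$$

and the two results agree. The nonzero cubic term of $P_2$ also shows that the power $(k+1)^3$ in (3) for $N=2$ cannot be lowered.

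## 6 Summary and outlook

For one-dimensional piecewise monotone maps with Gaussian noise, the Selberg product is an identity at every noise strength. It arises from the symbolic dynamics together with the total positivity of the noise kernel. Deterministic orbits enter when the local eigenvalues are evaluated for weak noise. We have carried out that evaluation to all orders, with errors controlled uniformly in the cycle length and in the eigenvalue index up to order $\sigma^{-2}$.

Several questions remain open here. We have not estimated the growth of $C_N$ with $N$, and the series is expected to diverge [4,5]. Equations (3) and (24) describe small and large values of $\sigma^2k$, but not the function that joins them.

Theorem 1 assigns local eigenvalues to marginal and pruned cycles as well, and their weak noise behaviour needs a separate analysis. In higher dimensions the factorization over words persists, but total positivity does not. A different mechanism would be needed there to control the high eigenvalues.

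## Appendix: Proof of the Lemma

Apart from the common factor $A_m/m!$, both (7) and (12) have the form

$$
Z=\int_{\mathcal D^m}H(y,\chi(x))\prod_{i<j}|\chi(x_i)-\chi(x_j)|\,|x_i-x_j|\ e^{W(x)}\,dx ,
$$

with $(\mathcal D,\chi,W)=(I_a,f,U)$ or $(\mathbb R,\mathrm{id},V)$. In either case, changing one coordinate changes $W$ by at most $Cm$.

Write $I_{a+1}=[\alpha_-,\alpha_+]$ and $d(x)=\operatorname{dist}(\chi(x),I_{a+1})$. Call $x$ *good* if $d(x)\le2\delta$, and *bad* otherwise. Let $Z_0$ be the part of $Z$ in which all coordinates are good. The substitution $u=f(x)$ shows that $Z_0$ is the same in both cases. It suffices to bound $\ln(Z/Z_0)$.

Fix a set $\mathcal B$ of $b\ge1$ bad indices, and for each of them the side of $I_{a+1}$ on which $\chi(x_j)$ lies. Fix the good coordinates too. We move each bad $x_j$ to a point $x_j'$ in the target interval on its own side, either $\chi^{-1}[\alpha_+,\alpha_++\delta]$ or $\chi^{-1}[\alpha_--\delta,\alpha_-]$. The moved configuration $x'$ is good.

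*The Gaussian factor.* The integrand of $H$ in (6) depends on $u_j$ only through $e^{-(u_j-\omega_j)^2/2\tau}$, where $\omega_j=(\Omega y\Omega^\dagger)_{jj}$. This $\omega_j$ is a convex combination of the $y_i$, so it lies in $I_{a+1}$. The move therefore lowers $(u_j-\omega_j)^2$ by at least $d(x_j)^2-\delta^2\ge\frac34d(x_j)^2$. Hence

$$
H(y,\chi(x))\,e^{W(x)}\le e^{Cmb}\prod_{j\in\mathcal B}e^{-3d(x_j)^2/8\tau}\ H(y,\chi(x'))\,e^{W(x')} .
$$

*The pair factors.* Let $\Pi_{\mathcal B}$ be the product of the pair factors that involve an index in $\mathcal B$. There are at most $mb$ of them, and before the move

$$
\Pi_{\mathcal B}(x)\le e^{Cmb}\prod_{j\in\mathcal B}(1+d(x_j))^{2m}.
$$

On a target interval $\chi$ is a diffeomorphism. The averages there of $\ln|\chi(x')-\xi|$ and $\ln|x'-\xi|$ are thus bounded below, uniformly in $\xi\in\mathbb R$. By Jensen's inequality, the integral over the targets satisfies

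$$
\int\Pi_{\mathcal B}(x')\,dx'_{\mathcal B}\ge e^{-Cmb}.
$$

*Summation.* Average the Gaussian inequality over $x'_{\mathcal B}$ with weight proportional to $\Pi_{\mathcal B}(x')$. Multiply by the pair factors of $x$, integrate over the good and bad coordinates, and sum over the choices of side. The contribution of $\mathcal B$ is then at most $\eta^bZ_0$, where

$$
\eta=e^{Cm}\int_{d(x)>2\delta}(1+d(x))^{2m}\,e^{-3d(x)^2/8\tau}\,dx .
$$

If $\tau m\le\delta/8$, then $(1+d)^{2m}\le e^{d^2/8\tau}$ for $d\ge2\delta$. So $\eta\le Ce^{Cm-\delta^2/\tau}$. Summing over $\mathcal B$ gives $Z_0\le Z\le(1+\eta)^mZ_0$. For $\tau m\le c$ with $c$ small enough, $m\eta\le Ce^{-\delta^2/4\tau}$, which proves (14). ∎
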